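# Unitarity and the Plancherel formula for the star product of quantum symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<q<1$ we show that the short star product attached to a quantum symmetric pair is unitary. This holds for all generalized Satake diagrams of symmetrizable Kac–Moody type. In finite type we decompose the resulting Hilbert space over the center, and we express the Plancherel measure through heat kernels on a compact Lie group. The fibres form an entire family of twisted traces on the central reductions, positive definite for almost every tempered central character. For split pairs this gives unitary short star products on the central reductions.

## 1. Introduction

### 1.1. Unitary short star products

A star product on an $\mathbb N$-graded algebra $A$ is short if $A_m*A_n$ has no components of degree below $|m-n|$. Beem, Peelaers and Rastelli [BPR17] extracted this condition from superconformal field theory. They also required a positivity property, which Etingof and Stryker [ES20] expressed in terms of traces.

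A *positive trace* on a complex algebra consists of an antilinear automorphism $\phi$ and a linear functional $t$ such that
$$(a,b)=t(\phi(a)b)$$
is a positive definite Hermitian form. Hermitian symmetry forces $t(ab)=t(\phi^2(b)a)$. We call a short star product *unitary* if $(A,*)$ has a positive trace for which $\phi$ is graded and the spaces $A_n$ are mutually orthogonal.

Positive traces have been studied for Kleinian singularities of type A [EKRS21], for generalized $q$-Weyl algebras [Kly22] and for certain $SL(2)$ Coulomb branches [KV25]. Gaiotto and Teschner [GT24] conjecture that the Schur index gives one on every quantized $K$-theoretic Coulomb branch when $0<q<1$. They verify this in many examples by means of explicit integral formulas.

### 1.2. Quantum symmetric pairs

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra and $(X,\tau)$ a generalized Satake diagram. The theory initiated by Letzter [Let99] attaches to these data, and to parameters $\mathbf c=(c_i)$, a coideal subalgebra $\mathcal B=\mathcal B_{\mathbf c}$ of $U=U_q(\mathfrak g)$.

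Kolb and Yakimov [KY21] identified $\mathcal B$ with a star product on the quantum horospherical subalgebra $\mathcal A\subset U$, by means of the Letzter map $\psi:\mathcal B\to\mathcal A$. In [KY26] they proved that this star product is short. Traces and positivity are not considered there.

### 1.3. Goal

Our first goal is to prove the positivity property for all quantum symmetric pairs. This completes $\mathcal B$ to a Hilbert space, on which $\mathcal B$ acts from both sides by densely defined operators. Our second goal is the spectral decomposition of this space over the center in finite type.

### 1.4. Results

Throughout, $0<q<1$ and $|c_i|=|c_{\tau(i)}|$ for all $i\notin X$.

**Theorem A.** [Theorem 3.6] *For every generalized Satake diagram of symmetrizable Kac–Moody type, the short star product on $\mathcal A$ is unitary. The positive trace $(\phi,t)$ on $\mathcal B$ is given explicitly in Section 3.*

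Now let $\mathfrak g$ be of finite type, let $(X,\tau)$ be a Satake diagram, and adopt the conventions of Section 4.1. Put $\theta=-w_X\tau$ and $\delta=\tau\tau_0$, where $\tau_0=-w_0$.

Let $G$ be the compact simply connected group of $\mathfrak g$, with maximal torus $T$ and semisimple subgroup $G_X$ corresponding to $X$. For a dominant weight $\lambda=\delta(\lambda)$, let $\chi_\lambda$ be the character of $V(\lambda)$ on the coset $G\delta\subset G\rtimes\langle\delta\rangle$. Put $c_\lambda=(\lambda,\lambda+2\rho)$.

Kolb [Kol20] constructed central elements $b_\lambda\in\mathcal B$ which multiply like the $\chi_\lambda$. Their span $Z$ is a polynomial ring, and it is the whole center if $q$ is transcendental. The conjugacy classes in $G\delta$ form a compact subset $\Omega\subset\operatorname{Spec}Z=\mathbb C^r$, whose points we call *tempered*. Let $dz$ be the image of Haar measure on $\Omega$.

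**Theorem B.** [Theorem 4.3] *Let $\vartheta\in G\delta$ normalize $T$ and act on the weight lattice by $\theta$. Let $C_X$ be the Casimir operator of $G_X$. Then*
$$t(b_\lambda)=q^{c_\lambda/2}\operatorname{tr}\big(q^{C_X/2}\,\vartheta\ \big|\ V(\lambda)_0\big),$$
*where the trace is taken on the classical zero weight space. Equivalently, $t|_Z$ is integration against the law of the conjugacy class of $g\,g_X\,s\,\vartheta$. Here $g$ and $g_X$ follow heat kernels on $G$ and $G_X$, the element $s$ is uniform on $T$, and the three are independent.*

For split pairs this reads $t(b_\lambda)=q^{c_\lambda/2}\chi_\lambda(\vartheta)$. The spectral measure is then the law of Brownian motion started at the Cartan involution. For $\mathfrak{sl}_2$ the nonzero values are $(-1)^nq^{n(n+1)}$, and one recovers the orthogonality measure of the continuous $q^2$-Hermite polynomials.

For $z\in\mathbb C^r$, let $\mathcal B_z$ be the quotient of $\mathcal B$ by the ideal generated by the maximal ideal of $z$.

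**Theorem C.** [Theorems 5.2 and 5.5] *For each $a\in\mathcal B$ the series*
$$t_z(a)=\sum_\lambda t(ab_\lambda)\,\chi_{\tau_0(\lambda)}(z)$$
*is an entire function of $z$. It defines a $\phi^2$-twisted trace on $\mathcal B_z$, and*
$$t=\int_\Omega t_z\,dz .$$
*The form $t_z(\phi(a)b)$ on $\mathcal B_z$ is nonzero and positive semidefinite for every $z\in\Omega$. It is positive definite for almost every $z\in\Omega$.*

**Theorem D.** [Corollary 5.6] *Let the pair be split. For $z$ outside countably many analytic hypersurfaces, $\mathcal B_z$ is given by a nondegenerate short star product on $U^-/(\operatorname{gr}Z)_+U^-$. This star product is unitary for almost every $z\in\Omega$.*

Two natural questions are not settled here. We do not prove definiteness at every tempered point, and we do not prove that the fibres are irreducible. The conjectures of [BPR17] for commutative algebras are not addressed.

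Several ingredients have precursors. The Fock module of Section 3.1 is modelled on the limit construction of bilinear forms on modified quantum groups in [Lus94, Chapter 26] and [BW18]. For split pairs the generators of $\mathcal B$ act like the deformed Gaussians of [BS91]. Series of the shape $t_z(1)$ occur in physics as Schur indices [Son16]. The determinant argument in Section 5.3 is in the spirit of Szegő's theory of orthogonal polynomials.

### 1.5. Organization

Section 2 fixes notation. Section 3 constructs a positive trace on $U$ and transports it to $\mathcal B$, which is where shortness enters. Section 4 evaluates the trace on the universal $K$-matrix. Section 5 proves Theorems C and D.

## 2. Background

We collect the facts about quantum groups and the Letzter map which are needed later.

### 2.1. Quantized enveloping algebras

We use the conventions of [KY26] and [Lus94], over $\mathbb C$. Put $\epsilon_i=(q_i-q_i^{-1})^{-1}$. Let $\sigma$ be the anti-automorphism of $U$ which fixes $E_i,F_i$ and inverts $K_i$. For a character $s$ of the root lattice $Q$, let $\operatorname{Ad}(s)$ multiply $U_\nu$ by $s(\nu)$.

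The skew derivations of $U^-$ are determined by $\partial_i^L(1)=0$ and
$$\partial_i^L(F_jy)=\delta_{ij}y+q^{(\alpha_i,\alpha_j)}F_j\partial_i^L(y),\qquad \partial_i^R=\sigma\partial_i^L\sigma .$$
The same formulas define them on $U^+$. Left and right skew derivations commute, and
$$F_ix-xF_i=\epsilon_i\big(K_i^{-1}\partial_i^L(x)-\partial_i^R(x)K_i\big)\qquad(x\in U^+).\tag{2.1}$$
The skew Hopf pairing of $U^-$ with $U^+$ satisfies
$$\begin{aligned}\langle F_iy,x\rangle&=-\epsilon_i\langle y,\partial_i^Lx\rangle,&\langle yF_i,x\rangle&=-\epsilon_i\langle y,\partial_i^Rx\rangle,\\ \langle y,E_ix\rangle&=-\epsilon_i\langle \partial_i^Ly,x\rangle,&\langle y,xE_i\rangle&=-\epsilon_i\langle \partial_i^Ry,x\rangle.\end{aligned}\tag{2.2}$$
The quasi $R$-matrix is $\Theta=\sum_a y_a\otimes x_a$, for homogeneous dual bases of $U^-$ and $U^+$.

For $\mu=\alpha_{i_1}+\dots+\alpha_{i_n}$ put $N(\mu)=\sum_{k<l}(\alpha_{i_k},\alpha_{i_l})$. Define a form on $U^-_{-\mu}$, antilinear in the first argument, by
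$$\{F_{i_1}\cdots F_{i_n},y\}=\partial^L_{i_1}\cdots\partial^L_{i_n}(y).$$
Define a form on $U^+_\mu$ in the same way.

**Lemma 2.1.** *The form $\{\,,\}$ equals $q^{N(\mu)}\prod_k(1-q_{i_k}^2)$ times Lusztig's form on $\mathbf f_\mu$ at $v=q^{-1}$. It is Hermitian and positive definite.*

*Proof.* On two words, $\{\,,\}$ is a sum over the bijections $w$ which match equal letters. A pair $k<l$ contributes $q^{(\alpha_{i_k},\alpha_{i_l})}$ exactly when $w(k)<w(l)$. After removing the factor $q^{N(\mu)}$, each inversion of $w$ contributes $v^{(\alpha_{i_k},\alpha_{i_l})}$. Up to the stated constant, this is the formula for Lusztig's form.

For every real $v>1$, the radical of Lusztig's form on the free algebra is generated by the quantum Serre relations [HS20, Section 16.2]. The rank of the Gram matrix is lower semicontinuous in $v$, while the dimension of the Serre quotient is upper semicontinuous. Hence the rank, and with it the signature, is constant for $v>1$. For large $v$ the form on $\mathbf f_\mu$ is positive definite, because the canonical basis is almost orthonormal [Lus94, 14.2.3]. ∎

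### 2.2. The Letzter map

Let $(X,\tau)$ be a generalized Satake diagram [KY26, Section 2.3], and put $\theta=-w_X\tau$. Write $U_X$ for the quantized enveloping algebra of the subdiagram $X$. Let $\mathcal H$ be generated by $U_X$ and the $K_\beta$ with $\theta\beta=\beta$.

The algebra $\mathcal B$ is generated by $\mathcal H$ and the elements
$$B_i=F_i-c_iT_{w_X}(E_{\tau(i)})K_i^{-1}\qquad(i\notin X).$$
Here $c_i\in\mathbb C^\times$, and $c_i=c_{\tau(i)}$ if $(\alpha_i,\theta\alpha_i)=0$. We filter $\mathcal B$ by the degree in the $B_i$.

Define $h:Q\to\mathbb Z$ by $h(\alpha_i)=1$ for $i\notin X$ and $h(\alpha_j)=0$ for $j\in X$. Then $h\circ\theta=-h$. Put $\mathcal A=U^-\mathcal H$, and let $\mathcal A_n$ be its part of $h$-degree $-n$.

Let $U^{\rm poly}$ be generated by $\mathcal A$ and by $K_i^{-1}$, $E_iK_i^{-1}$ for $i\notin X$. Let $\mathcal J$ be its left ideal generated by these $K_i^{-1}$ and by all $xK_{-\mu}$ with $x\in U_\mu^+$ and $h(\mu)>0$. We use the following results from [KY21] and [KY26, Section 2.5 and Theorem B].

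* **(L1)** We have $U^{\rm poly}=\mathcal A\oplus\mathcal J$. The projection onto $\mathcal A$ restricts to a filtered linear isomorphism $\psi:\mathcal B\to\mathcal A$. Its associated graded map is an algebra isomorphism sending $B_i$ to $F_i$.
* **(L2)** The map $\psi$ is $\mathcal H$-bilinear. For $j\in X$, the automorphism $T_j$ preserves $\mathcal B$ and $\mathcal A$ and commutes with $\psi$.
* **(L3)** The star product $a*b=\psi(\psi^{-1}(a)\psi^{-1}(b))$ is short.

*Remark 2.2.* The sources we quote treat $q$ as an indeterminate. By the proof of Lemma 2.1, the weight spaces of $U^\pm$ are free over the local ring at our value of $q$, and the pairing is perfect over that ring. So $\Theta$, $\psi^{\pm1}$ and the quasi $K$-matrix $\mathfrak X=(\varepsilon\psi^{-1}\otimes\mathrm{id})(\Theta)$ of [KY26] are defined over it, and the quoted identities specialize.

## 3. Unitarity of the star product

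We first construct a positive trace on $U$ itself. We then show that the Letzter map carries its positivity over to $\mathcal B$.

### 3.1. A Fock module for $U$

Let $\mathcal F=U^-\otimes U^+\otimes U^0$ and $\mathbf 1=1\otimes1\otimes1$. On the first factor let $f_i$ be left multiplication by $F_i$, and let $\partial_i^-=\partial_i^L$. Define $e_i$ and $\partial_i^+$ likewise on the second factor. For $y\in U^-_{-\nu}$ and $x\in U^+_\mu$ put
$$K_\beta(y\otimes x\otimes k)=q^{(\beta,\mu-\nu)}\,y\otimes x\otimes K_\beta k .$$
We say that such a vector has bidegree $(\nu,\mu)$.

**Lemma 3.1.** *Together with the operators $K_\beta$, the formulas*
$$E_i=e_i+\epsilon_iK_i\partial_i^-,\qquad F_i=f_i+\epsilon_iK_i^{-1}\partial_i^+\tag{3.1}$$
*make $\mathcal F$ a $U$-module. The map $u\mapsto u\mathbf 1$ is a bijection $U\to\mathcal F$.*

*Proof.* The operators $\partial_i^\mp$ have weights $\pm\alpha_i$. The Leibniz rule gives
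$$[K_i\partial_i^-,f_j]=\delta_{ij}K_i,\qquad [e_i,K_j^{-1}\partial_j^+]=-\delta_{ij}K_i^{-1},\qquad [e_i,f_j]=[K_i\partial_i^-,K_j^{-1}\partial_j^+]=0 .$$
This proves the relation for $[E_i,F_j]$.

By (2.2) the $\partial_i^-$ satisfy the Serre relations. So do the $K_i\partial_i^-$, because a word of weight $\mu$ in them equals $q^{-N(\mu)}K_\mu$ times the same word in the $\partial_i^-$. The operators $e_j$ and $K_i\partial_i^-$ obey the same commutation rule as $E_j\otimes1$ and $K_i\otimes E_i$. Since the coproduct is a homomorphism, the operators $E_i$ satisfy the Serre relations. The argument for the $F_i$ is symmetric.

Finally, $yxK_\beta\mathbf 1$ equals $y\otimes x\otimes K_\beta$ plus terms of smaller bidegree. This gives bijectivity. ∎

We identify $U$ with $\mathcal F$ by this map. Let $\operatorname{ct}(u)\in U^0$ be the component of $u$ of bidegree $(0,0)$, and define
$$t(u)=\text{the coefficient of }1\text{ in }\operatorname{ct}(u).$$
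The map $\operatorname{ct}$ is $U^0$-bilinear and vanishes on $U_\nu$ for $\nu\ne0$.

For $x\in U^+_\mu$ and $y\in U^-_{-\mu}$ put
$$\pi(x,y)=(-1)^{\operatorname{ht}\mu}q^{-N(\mu)}\langle\sigma y,x\rangle .$$
Only the lowering terms in (3.1) contribute to the constant terms below, so (2.2) gives
$$\operatorname{ct}(xy)=\pi(x,y)K_\mu,\qquad\operatorname{ct}(yx)=\pi(x,y)K_{-\mu}.\tag{3.2}$$

### 3.2. Positivity on $U$

For a self-adjoint map $L:Q\to Q$, the formula
$$\Gamma_L(u)=q^{-(\nu,L\nu)/2}\,uK_{-L\nu}\qquad(u\in U_\nu)$$
defines an automorphism of $U$. Let $\omega$ be the antilinear automorphism with $E_i\mapsto-F_i$, $F_i\mapsto-E_i$ and $K_\beta\mapsto K_{-\beta}$. Put $\phi_0=\Gamma_{\rm id}\circ\omega$, so that
$$\phi_0(F_i)=-q_i^{-1}E_iK_i^{-1},\qquad\phi_0(E_i)=-q_i^{-1}F_iK_i .$$

**Lemma 3.2.** *For all $a,u\in U$ we have $t(\phi_0(u))=\overline{t(u)}$ and $t(ua)=t(\phi_0^2(a)u)$.*

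*Proof.* The formulas (3.1) are symmetric under $\omega$, and $\Gamma_{\rm id}$ is the identity in weight zero. This gives the first claim.

The elements $a$ which satisfy the second claim for all $u$ form a subalgebra containing $U^0$. By the first claim, this subalgebra is stable under $\phi_0$. It therefore suffices to treat $a=F_i$, for which $\phi_0^2(F_i)=q_i^2K_i^2F_i$.

We may take $u=K_\beta xy$ with $x\in U^+_\mu$ and $y\in U^-_{-\mu+\alpha_i}$. Put $\gamma=\epsilon_iq^{-(\alpha_i,\mu-\alpha_i)}$. By (2.2),
$$\pi(x,yF_i)=\gamma\,\pi(\partial_i^Lx,y),\qquad\pi(x,F_iy)=\gamma\,\pi(\partial_i^Rx,y).$$
Expand $F_ixy$ by (2.1) and apply (3.2). By the second identity, the contributions of $xF_iy$ and $\partial_i^R(x)K_iy$ cancel. Hence
$$\operatorname{ct}(F_ixy)=\epsilon_i\,\pi(\partial_i^Lx,y)K_{\mu-2\alpha_i}.$$
It follows that $t(uF_i)$ and $t(q_i^2K_i^2F_iu)$ both equal $\delta_{\beta,-\mu}\,\gamma\,\pi(\partial_i^Lx,y)$. ∎

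Let $\kappa$ be the positive character of $Q$ with $\kappa(\alpha_i)=q_i^2/(1-q_i^2)$.

**Proposition 3.3.** *The form $(a,b)_0=t(\phi_0(a)b)$ on $U=\mathcal F$ is Hermitian and positive definite. Distinct bidegrees are orthogonal, and in bidegree $(\nu,\mu)$ we have*
$$(y\otimes x\otimes K_\beta,\ y'\otimes x'\otimes K_{\beta'})_0=\delta_{\beta\beta'}\,\kappa(\nu+\mu)\,q^{-(\beta,\mu-\nu)}\{y,y'\}\{x,x'\}.\tag{3.3}$$

*Proof.* Hermitian symmetry follows from Lemma 3.2.

By (3.1), the operator $\phi_0(F_i)$ equals $\kappa(\alpha_i)\partial_i^-$ plus a term which raises the bidegree. Likewise $\phi_0(E_i)$ equals $\kappa(\alpha_i)\partial_i^+$ plus such a term. So if $a$ has bidegree $(\nu,\mu)$, then $\phi_0(a)$ lowers the bidegree by at most $(\nu,\mu)$. Thus, for homogeneous $b$, we have $(a,b)_0=0$ unless the bidegree of $b$ is at most $(\nu,\mu)$. By Hermitian symmetry the two bidegrees must be equal.

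In that case only the leading part $yxK_\beta$ of $a$ contributes, and only through the lowering terms. This gives (3.3). Positivity follows from Lemma 2.1. ∎

### 3.3. The conjugation of $\mathcal B$

The automorphism $\phi_0$ does not preserve $\mathcal B$ in general. We keep the functional $t$ and replace the automorphism.

**Lemma 3.4.** *We have $t(\mathcal J)=0$. In particular $t=t\circ\psi$ on $\mathcal B$.*

*Proof.* Let $\mathcal F_+$ be the span of the vectors $y\otimes x\otimes K_\beta$ with $h(\beta)<0$. By (3.1), no generator of $U^{\rm poly}$ increases $h(\beta)$. Hence $\mathcal F_+$ is stable under $U^{\rm poly}$. The generators of $\mathcal J$ send $\mathbf 1$ into $\mathcal F_+$, and $t$ vanishes on $\mathcal F_+$. ∎

Let $\bar\tau$ be the antilinear extension of the diagram automorphism $\tau$ to $U$. Define characters $s$ and $\varsigma$ of $Q$ by
$$s(\alpha_i)=c_i/|c_i|,\qquad\varsigma(\alpha_i)=|c_i|\,q^{-(\alpha_i,\theta\alpha_i)/2},$$
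with the convention that $c_i=1$ for $i\in X$. Put
$$\tau_{\mathbf c}=\operatorname{Ad}(s)\circ\bar\tau,\qquad\phi=\Gamma_{1+\theta}\circ T_{w_X}^{-1}\circ\tau_{\mathbf c},\qquad\phi_1=\operatorname{Ad}(\varsigma)\circ\phi_0 .$$

**Lemma 3.5.**

1. *The map $\phi$ preserves $\mathcal B$ and each $\mathcal A_n$, and it commutes with $\psi$.*
2. *We have $\phi=\phi_1$ on $\mathcal H$. For $i\notin X$, the element $\phi(B_i)-\phi_1(F_i)$ has $h$-degree $-1$.*

*Proof.* (1) We treat the three factors of $\phi$ separately.

The map $\tau_{\mathbf c}$ preserves $\mathcal H$, $\mathcal A_n$ and $\mathcal J$. Since $|c_i|=|c_{\tau(i)}|$, we have
$$\tau_{\mathbf c}(B_i)=s(\alpha_{\tau(i)})^{-1}F_{\tau(i)}-|c_i|\,T_{w_X}(E_i)K_{\tau(i)}^{-1}=s(\alpha_{\tau(i)})^{-1}B_{\tau(i)}.\tag{3.4}$$
For $T_{w_X}^{-1}$ the claim is (L2).

Finally, give a vector of weight $\nu$ the degree $\nu+\theta\nu$. Then $\mathcal B$ is graded and $\psi$ is homogeneous. On each graded piece, $\Gamma_{1+\theta}$ is right multiplication by a unit of $\mathcal H$. So the claim again follows from (L2).

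(2) For $j\in X$ we have $T_{w_X}^{-1}(F_{\tau(j)})=-E_jK_j$ and $T_{w_X}^{-1}(E_{\tau(j)})=-K_j^{-1}F_j$. Hence
$$\phi(F_j)=-q_j^{-2}E_jK_j^{-1},\qquad\phi(E_j)=-F_jK_j .$$
Moreover $\phi(K_\beta)=K_{-\theta\beta}$. On the generators of $\mathcal H$ these values agree with those of $\phi_1$.

Now apply $\Gamma_{1+\theta}T_{w_X}^{-1}$ to the middle expression in (3.4). The first summand has $h$-degree $-1$. The second becomes
$$-|c_i|\,q^{-(\alpha_i,\alpha_i+\theta\alpha_i)/2}E_iK_i^{-1}=\phi_1(F_i).\qquad∎$$

**Theorem 3.6.** *For all $a,b\in\mathcal B$ we have*
$$t(\phi(a)b)=t\big(\phi_1(\psi a)\,\psi b\big).\tag{3.5}$$
*Hence $(\phi,t)$ is a positive trace on $\mathcal B$, and the star product on $\mathcal A$ is unitary.*

*Proof.* Let $\psi a\in\mathcal A_m$ and $\psi b\in\mathcal A_n$. By Lemmas 3.4 and 3.5(1), the left side equals $t(\phi(\psi a)*\psi b)$. If $m\ne n$, this vanishes by (L3), and the right side vanishes for weight reasons.

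Let $m=n$. Since $\mathcal J$ is a left ideal, Lemma 3.4 gives $t(\phi(a)b)=t(\phi(a)\psi b)$. Only the component of $\phi(a)$ of $h$-degree $n$ contributes to this.

Write $\psi a$ as a sum of products of $n$ generators $F_i$, $i\notin X$, and elements of $\mathcal H$. By (L1), replacing each such $F_i$ by $B_i$ gives $a$, up to terms of lower filtration degree. By Lemma 3.5(2), the component of $\phi(a)$ of $h$-degree $n$ is therefore $\phi_1(\psi a)$. This proves (3.5).

The weight spaces of $U$ are orthogonal for the form $t(\phi_1(\cdot)\,\cdot)$. On each of them this form is a positive multiple of $(\,,)_0$. Proposition 3.3 completes the proof. ∎

From now on $(\,,)$ and $\|\cdot\|$ refer to the form (3.5).

## 4. The trace on the center

For the rest of the paper, $\mathfrak g$ is of finite type and $(X,\tau)$ is a Satake diagram. We show that the Letzter map removes the quasi $K$-matrix from the formula for the central elements. What remains can be evaluated.

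### 4.1. The universal $K$-matrix

We enlarge $U^0$ to the group algebra of the weight lattice $P$, and adjoin to $\mathcal H$ all $K_\beta$ with $\beta\in P^\theta$. Sections 2 and 3 remain valid without change. We take parameters to which [Kol20] applies and which satisfy $|c_i|=|c_{\tau(i)}|$, namely $c_i=\pm q^{(\alpha_i,\theta\alpha_i-2\rho_X)/2}$ with suitable signs.

Below, $\lambda$ is always dominant and fixed by $\delta$, and $\lambda^*=\tau_0(\lambda)=\tau(\lambda)$. We let $\delta$ act on $V(\lambda)$ so that it fixes the highest weight vector.

Let $\Pi$ act on a tensor product of vectors of weights $\mu$ and $\nu$ by $q^{-(\mu,\nu)}$. The universal $R$-matrix is $\mathscr R=\Theta_{21}\Pi$. By [BK19] and [Kol20], the operator
$$\mathcal K=\mathfrak X\,\mathcal K^0,\qquad\mathcal K^0=\xi\,T_{w_X}^{-1}T_{w_0}^{-1}\delta,$$
commutes with $\mathcal B$. Here $\xi$ is a nowhere vanishing function of the weight, with $\xi(0)=1$.

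The operator $\mathcal K^0$ maps weight $\nu$ to weight $\theta\nu$. By the formula in Remark 2.2, $\mathfrak X-1$ has only components of positive $h$-degree. Comparing $h$-degrees shows that $\mathcal K^0$ commutes with $U_X$.

Let $\operatorname{tr}_q$ be the trace on $V(\lambda)$ weighted by $K_{-2\rho}$. By [Kol20, Theorem II], the elements
$$b_\lambda=q^{c_\lambda}(\mathrm{id}\otimes\operatorname{tr}_q)\big(\mathscr R_{21}(1\otimes\mathcal K)\mathscr R\big)$$
lie in the center of $\mathcal B$, and $\chi_\lambda\mapsto b_\lambda$ is an algebra homomorphism.

By Jantzen's twining formula [Jan73], the $\chi_\lambda$ can be identified with the irreducible characters of a simply connected semisimple group. They are orthonormal on $\Omega$, where $\overline{\chi_\lambda}=\chi_{\lambda^*}$. They span a polynomial ring with one generator $\chi_{\varpi_O}$ for each $\delta$-orbit $O$ of nodes, where $\varpi_O=\sum_{i\in O}\varpi_i$.

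We also need two standard formulas; see [Dri90] and [ST09]. Let $v_X$ act on a simple $U_X$-module by $q^c$, where $c\ge0$ is its classical Casimir eigenvalue. On vectors of $U_X$-weight $\eta$, Drinfeld's formula reads
$$\sum_{\mu\in Q_X^+}q^{(\eta-\mu,\eta-\mu)}\sum_{x_a\in U^+_\mu}x_aS(y_a)=v_XK_{2\rho_X}.\tag{4.1}$$
On $V(\lambda)_\nu$ we have
$$T_{w_0}^2=(-1)^{\nu(2\rho^\vee)}q^{c_\lambda-(\nu,\nu)},\tag{4.2}$$
and the same formula holds for $T_{w_X}$ on $U_X$-modules.

### 4.2. The Letzter map on the center

Let $\Theta_X$ be the quasi $R$-matrix of $U_X$. Put
$$\Xi=\Theta\,\Pi\,(1\otimes\mathcal K^0)\,(\Theta_X)_{21}\,\Pi .$$
For $w\in V(\lambda)_\nu$ this means
$$\Xi(w)=\sum_{\mu\in Q_X^+}\ \sum_{x_b\in U^+_\mu}\ \sum_a\ y_aK_{\mu-\theta\nu}\,x_bK_{-\nu}\otimes x_a\mathcal K^0y_bw .\tag{4.3}$$

**Lemma 4.1.** *We have $\psi(b_\lambda)=q^{c_\lambda}(\mathrm{id}\otimes\operatorname{tr}_q)(\Xi)$.*

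*Proof.* Expand $\mathscr R_{21}(1\otimes\mathcal K)\mathscr R$ on a vector of weight $\nu$. Consider a term which involves the component of $\mathfrak X$ of weight $\eta$ and the component of $\Theta_{21}$ of weight $\mu$. Its first leg is a multiple of
$$y\,K_{-\eta}\,K_{(1+\theta)(\mu-\nu)}\,(xK_{-\mu}),\qquad y\in U^-,\ x\in U^+_\mu .$$
This lies in $\mathcal J$ if $h(\eta)>0$ or $h(\mu)>0$. The remaining terms lie in $\mathcal A$ and add up to $\Xi$. ∎

**Lemma 4.2.** *There is a function $\gamma$ on $P$, independent of $\lambda$ and with $\gamma(0)=1$, such that*
$$(\operatorname{ct}\otimes\mathrm{id})\,\Xi(w)=\gamma(\nu)\,K_{-\nu-\theta\nu}\otimes v_X\mathcal K^0w\qquad(w\in V(\lambda)_\nu).$$

*Proof.* Let $\eta$ be the $U_X$-weight of $w'=\mathcal K^0w$. Only those terms of (4.3) in which $y_a$ has weight $-\mu$ contribute. For these, (3.2) gives
$$\operatorname{ct}(y_aK_{\mu-\theta\nu}x_bK_{-\nu})=q^{(\mu,\mu-\eta)}\pi(x_b,y_a)K_{-\nu-\theta\nu}.$$
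We have $\sum_b\langle\sigma y_a,x_b\rangle y_b=\sigma y_a$ and $S(y_a)=(-1)^{\operatorname{ht}\mu}q^{-N(\mu)}\sigma(y_a)K_\mu$. Since $\mathcal K^0$ commutes with $U_X$, the second leg becomes
$$\sum_\mu q^{(\mu,\mu)-2(\mu,\eta)}\sum_ax_aS(y_a)w' .$$
By (4.1) this equals $q^{(2\rho_X,\eta)-(\eta,\eta)}v_Xw'$. ∎

### 4.3. The heat kernel formula

Let $\mathsf h_G$ be the heat kernel measure on $G$ which acts on an irreducible module with Casimir eigenvalue $c$ by $q^{c/2}$. Define $\mathsf h_{G_X}$ likewise, and let $\mathsf m_T$ be Haar measure on $T$. Let $\mathsf m$ be the right translate of $\mathsf h_G*\mathsf h_{G_X}*\mathsf m_T$ by $\vartheta$. This is a probability measure on $G\delta$ with a smooth, strictly positive density.

**Theorem 4.3.** *We have*
$$t(b_\lambda)=q^{c_\lambda/2}\operatorname{tr}\big(q^{C_X/2}\vartheta\mid V(\lambda)_0\big)=\int_{G\delta}\chi_\lambda\,d\mathsf m .$$

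*Proof.* Combine Lemmas 3.4, 4.1 and 4.2. The functional $t$ selects the weights with $\theta\nu=-\nu$. The trace over $V(\lambda)$ selects those with $\theta\nu=\nu$. Hence
$$t(b_\lambda)=q^{c_\lambda}\operatorname{tr}\big(v_XM\mid V(\lambda)_0\big),\qquad M=T_{w_X}^{-1}T_{w_0}^{-1}\delta .$$

Let $V_{0,c}$ be the part of $V(\lambda)_0$ on which $v_X=q^c$. It is stable under $M$. The operator $T_{w_0}^{-1}\delta$ commutes with $T_{w_X}$, and $\delta$ commutes with $T_{w_0}$. So (4.2) gives $M^2=q^{-c-c_\lambda}$ on $V_{0,c}$.

Thus $q^{(c+c_\lambda)/2}M$ is an involution of $V_{0,c}$, and its trace is an integer. In the canonical basis of $V(\lambda)$, both $M$ and the projections onto the $U_X$-isotypic components depend continuously on $q\in(0,1]$. The integer therefore equals its value at $q=1$, where $M$ acts on the zero weight space as $\vartheta$. This proves the first equality.

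The second equality holds because $\mathsf m_T$ acts as the projection onto the zero weight space. ∎

**Corollary 4.4.** *The map $\chi_\lambda\mapsto b_\lambda$ identifies $Z$ with the ring of polynomial functions on $\Omega$. Under this identification, $\phi|_Z$ is complex conjugation.*

*Proof.* If $f$ lies in the kernel, then so does $\bar ff$. Theorem 4.3 gives $\int|f|^2d\mathsf m=0$, and so $f=0$.

The maps $T_{w_X}$ and $\Gamma_{1+\theta}$ fix the center of $\mathcal B$. Hence $\phi(b_\lambda)=\tau_{\mathbf c}(b_\lambda)$. The antilinear Hopf automorphism $\tau_{\mathbf c}$ preserves $\mathcal B$ and $\mathscr R$. Therefore $\tau_{\mathbf c}(b_\lambda)$ is given by the formula for $b_{\lambda^*}$, with $\mathcal K$ replaced by an operator
$$\mathcal K'=\mathfrak X'\xi'\,T_{w_X}^{-1}T_{w_0}^{-1}\delta$$
of the same shape which again commutes with $\mathcal B$.

The operator $\mathcal K'\mathcal K^{-1}$ commutes with $\mathcal B$ and preserves the highest weight line. This line generates $V(\lambda^*)$ over $\mathcal B$, by induction on the $h$-degree. Hence $\mathcal K'\mathcal K^{-1}$ is a scalar, and $\phi(b_\lambda)=\zeta_\lambda b_{\lambda^*}$ for some $\zeta_\lambda\in\mathbb C$.

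Some power of $\chi_\lambda$ contains the trivial character, so $\zeta_\lambda$ is a root of unity. On the other hand,
$$0<(b_\lambda,b_\lambda)=\zeta_\lambda\int|\chi_\lambda|^2d\mathsf m .$$
Thus $\zeta_\lambda=1$. ∎

## 5. The Plancherel formula

We now disintegrate $t$ over $\Omega$. The fibres depend on $z$ as entire functions, and this is also the key to their definiteness.

### 5.1. The traces $t_z$

**Lemma 5.1.** *For each $a\in\mathcal B$ there is a constant $C$ with $|t(ab_\lambda)|\le C^{|\lambda|+1}q^{c_\lambda/2}$ for all $\lambda$.*

*Proof.* View $\Xi(w)$ as an element of $\mathcal F\otimes V(\lambda)$. We first convert operators on the first leg into operators on the second.

On $\mathcal F$ we have $\partial_i^-F_j=q^{(\alpha_i,\alpha_j)}F_j\partial_i^-+\delta_{ij}$. So $\partial^-_i$ acts on (4.3) by applying $\partial_i^L$ to $y_a$. For $j\in X$ define
$$D_j(y\otimes x\otimes K_\beta)=q^{-(\beta,\alpha_j)}\,y\otimes\partial_j^Rx\otimes K_{\beta+\alpha_j}.$$
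This operator commutes with all $K_\beta$ and $F_i$. By (2.2) we obtain, for $w$ of weight $\nu$,
$$(\partial_i^-\otimes1)\,\Xi(w)=-\epsilon_i^{-1}(1\otimes E_i)\,\Xi(w),\qquad(D_j\otimes1)\,\Xi(w)=-\epsilon_j^{-1}q^{(\nu,\alpha_j)}\,\Xi(F_jw).\tag{5.1}$$

The first leg of $\Xi(w)$ lies in $U^-\otimes U_X^+\otimes U^0$. On this space, the functional $u\mapsto t(au)$ is supported on finitely many bidegrees and finitely many $K_\beta$. As the pairing is nondegenerate, it is a finite linear combination of functionals
$$t\circ K_\beta\circ\partial^-_{i_1}\cdots\partial^-_{i_k}D_{j_1}\cdots D_{j_l}.$$

By Lemma 3.4 we have $t(ab_\lambda)=t(a\psi(b_\lambda))$. By Lemmas 4.1 and 4.2 and by (5.1), this is a finite sum of terms
$$q^{c_\lambda}\operatorname{tr}\big(x\,v_X\mathcal K^0\,y\mid V(\lambda)_\nu\big),$$
with $x\in U^+$, $y\in U_X^-$ and $\nu$ independent of $\lambda$. Only finitely many $\nu$ occur, because $\beta$ and $y$ determine $\nu+\theta\nu$, while the weights of $x$ and $y$ determine $\nu-\theta\nu$.

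Give $V(\lambda)$ its standard Hermitian inner product. Then $\|x\|$, $\|y\|$ and $\dim V(\lambda)$ are at most $C^{|\lambda|+1}$. The rank one formulas [Lus94, 5.2.2] show that $T_i^*$ equals $T_i$ times a function of the weight. By (4.2), up to such functions,
$$T_{w_0}^*T_{w_0}=q^{c_\lambda},\qquad T_{w_X}^*T_{w_X}=v_X .$$
Since $0<v_X\le1$, the norm of $v_X\mathcal K^0$ on a fixed weight space is $O(q^{-c_\lambda/2})$. ∎

**Theorem 5.2.** *The series $t_z(a)=\sum_\lambda t(ab_\lambda)\chi_{\lambda^*}(z)$ is entire in $z\in\mathbb C^r$ and defines a $\phi^2$-twisted trace on $\mathcal B_z$. For $z\in\Omega$, the form $(a,b)_z=t_z(\phi(a)b)$ is positive semidefinite and $t_z(1)>0$. Moreover*
$$t(af)=\int_\Omega t_z(a)f(z)\,dz\qquad(a\in\mathcal B,\ f\in Z).\tag{5.2}$$

*Proof.* On compact subsets of $\mathbb C^r$ we have $|\chi_\lambda|\le C^{|\lambda|+1}$. So the series converges locally uniformly by Lemma 5.1. Orthonormality of the $\chi_\lambda$ gives (5.2).

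The algebra $Z$ is dense in $C(\Omega)$. An entire function vanishing on $\Omega$ is zero, because $\Omega$ is the image of the compact form of a complex torus which maps onto $\mathbb C^r$. Hence (5.2) transfers the identities satisfied by $t$ to $t_z$. For all $z$ we obtain
$$t_z(af)=f(z)t_z(a),\qquad t_z(ab)=t_z(\phi^2(b)a).$$

By Corollary 4.4 we have $\int_\Omega(a,a)_z|f(z)|^2dz=\|af\|^2\ge0$ for all $f\in Z$. By continuity, $(a,a)_z\ge0$ on $\Omega$. Finally, by Theorem 4.3, $t_z(1)$ is the average of the density of $\mathsf m$ over the conjugacy class $z$. This average is positive. ∎

Thus the completion of $\mathcal B$ is the direct integral over $\Omega$ of the Hilbert spaces defined by the forms $(\,,)_z$. The algebra $Z$ acts by bounded normal operators. Their joint spectrum is $\Omega$ and is absolutely continuous with respect to $dz$.

### 5.2. An orthogonal monomial basis

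Regard $U^-$ as the algebra $\mathbf f$ at $v=q^{-1}$, and fix a reduced word for $w_0$. There are root vectors $X_1,\dots,X_N$, of degrees $\beta_1,\dots,\beta_N$, with the following properties; see [Lus94, 38.2] and [Kim12, Sections 4 and 6]. We write $v_k=v^{(\beta_k,\beta_k)/2}$.

* **(P1)** The monomials $X_1^{a_1}\cdots X_N^{a_N}$ form an orthogonal basis for Lusztig's form. Their squared norms are $\prod_k([a_k]_{v_k}!)^2\prod_{l=1}^{a_k}(1-v_k^{-2l})^{-1}$.
* **(P2)** For $k<l$, the element $X_lX_k-v^{(\beta_k,\beta_l)}X_kX_l$ is a combination of ordered monomials in $X_{k+1},\dots,X_{l-1}$.
* **(P3)** For any dominant weight $\mu$, let $\Delta_\mu$ be the quantum minor dual to the matrix coefficient between the highest and lowest weight vectors of $V(\mu)$. Its lexicographically leading exponent is additive in $\mu$. For distinct fundamental weights, these exponents have disjoint nonempty supports.

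The same statements apply to $U_X^+$, with $N_X$ root vectors.

Put $\Sigma=\mathbb N^N\times\mathbb N^{N_X}\times P^\theta$. For $\mathbf a\in\Sigma$ let $\beta(\mathbf a)=\sum_{k\le N}a_k\beta_k$. We compare elements of $\Sigma$ first by $h(\beta(\mathbf a))$, then by $\operatorname{ht}\beta(\mathbf a)$, and then lexicographically in $\mathbb N^{N+N_X}$. The last component is ignored.

**Lemma 5.3.** *There are an orthogonal basis $(Y_{\mathbf a})_{\mathbf a\in\Sigma}$ of $\mathcal B$ and a real skew-symmetric form $\Lambda$ such that*
$$\log\|Y_{\mathbf a}\|=O(|\mathbf a|+1),\qquad Y_{\mathbf a}Y_{\mathbf b}=q^{\Lambda(\mathbf a,\mathbf b)}Y_{\mathbf a+\mathbf b}+\text{lower terms}.$$

*Proof.* For $\mathbf a\in\mathbb N^N$ of degree $\beta$, put
$$X^{\mathbf a}=v^{\frac12\sum_{k<l}a_ka_l(\beta_k,\beta_l)}X_1^{a_1}\cdots X_N^{a_N}.$$
By (P2), these elements multiply up to lower terms according to a skew-symmetric form.

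By (P1), the squared norm of $X^{\mathbf a}$ for Lusztig's form is $v^{(\beta,\beta)/2}e^{O(|\mathbf a|)}$. The factor in Lemma 2.1 is $v^{-(\beta,\beta)/2}e^{O(|\mathbf a|)}$. The quadratic terms cancel, so $\{X^{\mathbf a},X^{\mathbf a}\}=e^{O(|\mathbf a|)}$.

Now take such normalized monomials $y\in U^-_{-\nu}$ and $x\in (U_X^+)_\mu$, and let $\beta'\in P^\theta$. Let $Y\in\mathcal B$ be the element with
$$\psi(Y)\mathbf 1=q^{(\beta',\mu-\nu)/2}\,y\otimes x\otimes K_{\beta'} .$$
By (3.3) and (3.5), these elements form an orthogonal basis with the stated norms.

By (L1), the map $\psi$ is multiplicative up to terms with smaller $h(\nu)$. In $\mathcal A$, elements of $U^-$ and $U_X^+$ commute up to terms with the same $h(\nu)$ and smaller $\operatorname{ht}\nu$. The product formula follows. ∎

Write $b_1,\dots,b_r$ for the generators $b_{\varpi_O}$ of $Z$, and $b^{\mathbf n}$ for their monomials.

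**Lemma 5.4.** *There are $\mathbf e_1,\dots,\mathbf e_r\in\Sigma$, nonzero scalars $\gamma_1,\dots,\gamma_r$ and a subset $\Sigma_0\subset\Sigma$ with the following properties. The map*
$$\mathbb N^r\times\Sigma_0\to\Sigma,\qquad(\mathbf n,\mathbf a)\mapsto\mathbf a+\textstyle\sum_kn_k\mathbf e_k,$$
*is bijective, and*
$$b^{\mathbf n}Y_{\mathbf a}=\gamma^{\mathbf n}\,Y_{\mathbf a+\sum n_k\mathbf e_k}+\text{lower terms}.\tag{5.3}$$
*In particular, the $Y_{\mathbf a}$ with $\mathbf a\in\Sigma_0$ give a basis of every $\mathcal B_z$.*

*Proof.* Consider a term of (4.3) which contributes to the trace in Lemma 4.1. In it, $x_a$ has weight $\nu-\theta(\nu-\mu)$. This is a difference of two weights of $V(\lambda)$, so it is at most $\lambda-w_0\lambda$. Equality holds only for $\nu=\lambda$ and $\nu-\mu=w_X\lambda$.

In that case all the weight spaces involved are lines. The contribution is therefore a nonzero multiple of a product of three factors: a quantum minor in $U^-$, a single $K_\beta$, and a quantum minor in $U_X^+$. Replacing $q$ by $q^{-1}$ changes the pairing only by $\sigma$ and scalars. So these minors are those of (P3), up to passing to the dual weight.

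Hence $b_k=\gamma_kY_{\mathbf e_k}+\text{lower terms}$. By (P3), the $\mathbf e_k$ have disjoint nonempty supports in $\mathbb N^{N+N_X}$. Let $\Sigma_0$ consist of those $\mathbf a$ with $\mathbf a-\mathbf e_k\notin\Sigma$ for all $k$. Disjointness of the supports gives the bijection.

Since $b_k$ is central, $\Lambda(\mathbf e_k,\cdot)=0$. This gives (5.3). Our order is a well-order on $\mathbb N^{N+N_X}$, so by induction the elements $b^{\mathbf n}Y_{\mathbf a}$ form a basis of $\mathcal B$. ∎

### 5.3. Definiteness of the fibres

Theorem 3.6 excludes null vectors for the forms $(\,,)_z$ which depend polynomially on $z$. We must also exclude null vectors which are merely entire in $z$.

For a finite subset $S\subset\Sigma_0$, let $W_S(z)$ be the matrix with entries $t_z(\phi(Y_{\mathbf a})Y_{\mathbf b})$, for $\mathbf a,\mathbf b\in S$.

**Theorem 5.5.** *The entire function $\det W_S$ is not identically zero. Consequently $(\,,)_z$ is positive definite on $\mathcal B_z$ for almost every $z\in\Omega$.*

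*Proof.* Let $\mathcal G_m$ be the Gram determinant, for $(\,,)$, of the vectors
$$b^{\mathbf n}Y_{\mathbf a},\qquad\mathbf a\in S,\quad|\mathbf n|\le2m .\tag{5.4}$$
Let $d_m$ be the number of these vectors, and put $k_m=\binom{m+r}{r}$. Then $d_m\le2^r|S|k_m$. Below, $C>1$ denotes a sufficiently large constant which depends only on $S$.

*Lower bound.* List the vectors (5.4) by increasing leading term. By (5.3) and orthogonality, the distance of each vector from the span of its predecessors is at least the norm of its leading term. By Lemma 5.3 this norm is at least $C^{-m}$. Hence
$$\mathcal G_m\ge C^{-2md_m}.\tag{5.5}$$*Upper bound.* Suppose that $\det W_S\equiv0$. By Cramer's rule there is a nonzero vector $g=(g_{\mathbf a})$ of entire functions with $W_Sg=0$. Let $g^{(m)}$ be its Taylor polynomial of degree $m$, and fix $\eta>0$. Since $g$ is entire, $|g-g^{(m)}|\le\eta^m$ on $\Omega$ for all large $m$. Put
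$$u_{\mathbf n}=b^{\mathbf n}\sum_{\mathbf a\in S}g^{(m)}_{\mathbf a}(b_1,\dots,b_r)\,Y_{\mathbf a}\qquad(|\mathbf n|\le m).$$
The matrix $W_S$ is Hermitian on $\Omega$ and annihilates $g$. So (5.2) gives
$$\|u_{\mathbf n}\|^2=\int_\Omega|z^{\mathbf n}|^2\,(g-g^{(m)})^*\,W_S\,(g-g^{(m)})\,dz\le(C\eta)^{2m}.$$

Choose $\mathbf a_0$ with $g_{\mathbf a_0}\neq0$. Let $c\,z^{\mathbf n_0}$ be the lexicographically smallest nonzero term of its Taylor series, and let $m\ge|\mathbf n_0|$. In the list (5.4), replace $b^{\mathbf n+\mathbf n_0}Y_{\mathbf a_0}$ by $u_{\mathbf n}$ for each $|\mathbf n|\le m$.

The matrix which expresses the $u_{\mathbf n}$ in terms of the replaced vectors, modulo the others, is triangular with diagonal entries $c$. So the change of basis has determinant $c^{k_m}$. The vectors which were not replaced have norm at most $C^m$, because the $b_k$ act as bounded operators. Hadamard's inequality now gives
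$$|c|^{2k_m}\,\mathcal G_m\le C^{2md_m}\,\eta^{2mk_m}.\tag{5.6}$$

Combine (5.5) and (5.6), take $2mk_m$-th roots, and let $m\to\infty$. We obtain $\eta\ge C^{-2^{r+1}|S|}$. This is a contradiction, since $\eta>0$ was arbitrary.

Thus $\det W_S\not\equiv0$. Its pullback to the compact torus covering $\Omega$ is a nonzero real analytic function, so its zeros in $\Omega$ form a null set. There are countably many $S$. Outside the union of these null sets, every $W_S(z)$ is positive definite. Lemma 5.4 completes the proof. ∎

Finally, let the pair be split, so that $X=\emptyset$ and $\tau=\mathrm{id}$. Then $\phi^2=\mathrm{id}$, and the filtered components of $\mathcal B$ are finite dimensional. By Lemma 5.4, the quotient filtration on $\mathcal B_z$ has associated graded algebra
$$A=U^-/(\operatorname{gr}b_1,\dots,\operatorname{gr}b_r).$$

**Corollary 5.6.** *For $z\in\mathbb C^r$ outside countably many analytic hypersurfaces, $\mathcal B_z$ is isomorphic to $(A,*_z)$ for a nondegenerate short star product $*_z$. If such a $z$ lies in $\Omega$, then $*_z$ is unitary.*

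*Proof.* Remove the zero sets of all the functions $\det W_S$. Then $t_z(ab)$ is a symmetric bilinear form which is nondegenerate on each filtered component $\mathcal B_{z,\le n}$. We apply Kontsevich's construction [ES20, Section 3].

Identify $A_n$ with the orthogonal complement of $\mathcal B_{z,\le n-1}$ in $\mathcal B_{z,\le n}$. This defines $*_z$. Let $a\in A_m$, $b\in A_n$ and $c\in\mathcal B_{z,\le k}$ with $k<|m-n|$.

If $m>n$, then $bc\in\mathcal B_{z,\le m-1}$. If $m<n$, then $ca\in\mathcal B_{z,\le n-1}$. In both cases $t_z(abc)=0$. Hence $a*_zb$ has no components of degree below $|m-n|$.

For $z\in\Omega$, the automorphism $\phi$ descends to $\mathcal B_z$. It preserves the filtration and satisfies $t_z\circ\phi=\overline{t_z}$, so it preserves each $A_n$. Unitarity now follows from Theorem 5.5. ∎
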